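\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\GL}{{\rm GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand\bbz{\mathbb{Z}}
\newcommand\bbr{\mathbb{R}}
\newcommand\bbc{\mathbb{C}}
\newcommand\bbk{\mathbb{K}}
\newcommand\gc{\mathfrak{c}}
\newcommand\gm{\mathfrak{m}}
\newcommand\eps{\varepsilon}

\begin{document}
\baselineskip=16pt

\title[Products of circulant and diagonal matrices]{Short products of circulant and diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a generic complex $n\times n$ matrix is a product of $n+1$ alternately diagonal and circulant matrices, the least number allowed by a count of parameters. We then show that $n+9$ factors suffice for every invertible matrix and $n+17$ for every matrix, over the real as well as the complex numbers. The earlier bound, for generic complex matrices, was $2n-1$. A local version of the first result is obtained for unitary matrices.
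\end{abstract}

\maketitle

\section{Introduction}

Every complex square matrix is a product of diagonal and circulant matrices. This fact arose in the design of diffractive optical systems, and was established in increasingly effective forms by M\"uller-Quade--Aagedal--Beth--Schmid \cite{MABS}, Schmid--Steinwandt--M\"uller-Quade--R\"otteler--Beth \cite{SSMRB} and Huhtanen--Per\"am\"aki \cite{HP}. It has since been used to justify structured layers in neural networks; see \cite{MDAF, ANCA}. In both settings, the number of factors is the depth of the device, and the basic problem is to find how many are needed.

For matrices of order $n$, the best bounds that we know of are the following.

\begin{itemize}
\item A generic complex matrix is a product of $2n-1$ factors. This is the theorem of Huhtanen--Per\"am\"aki \cite{HP}, who conjectured that about half as many should be enough.

\item A unitary matrix is a product of $O(n)$ diagonal unitary matrices separated by discrete Fourier transforms. Such products were considered by Idel--Wolf \cite{IW}. Constructions with about $6n$ and about $2n$ diagonal factors are due to L\'opez Pastor--Lundeen--Marquardt \cite{LLM} and Girouard--Quesada \cite{GQ}, respectively. Numerical work, such as that of Saygin et al.\ \cite{Sa}, points to $n+1$.
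\end{itemize}

Each factor contributes $n-1$ parameters up to scale, so that at least $n+1$ factors are required. There is thus a gap of a factor of two, already for generic matrices. Passing from generic matrices to all matrices is a second difficulty: the usual argument writes an invertible matrix as a product of two generic ones, and doubles the count again.

We close the first gap entirely, and reduce the cost of the second step to an additive constant. We will prove:

\begin{itemize}
\item that a generic complex matrix is a product of $n+1$ factors, and of no fewer, for every $n\geq 2$ (Theorem \ref{generic});
\item that every invertible matrix is a product of at most $n+9$ factors, and every matrix of at most $n+17$; for a real matrix, the factors can be taken to be real (Theorem \ref{all});
\item that the products of $n+1$ diagonal unitary matrices separated by Fourier transforms contain a non-empty open subset of $U(n)$ (Corollary \ref{unitary}).
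\end{itemize}

The factor of two is gained by going to infinity in the diagonal torus. If a circulant close to the identity is conjugated by a diagonal matrix with one large entry, then only one of its rows survives in the limit. This gives one step of Gauss--Jordan elimination for the price of two factors, but makes no use of the other diagonal entries. If instead two adjacent entries are large, two rows survive, and the remaining diagonal entries are just what is needed to make these two rows independent of each other. Two factors then buy two steps of elimination. Only the $2\times 2$ blocks along the diagonal are missed, and these can all be repaired at once.

Proving a generic factorization by computing the rank of a differential at one point is the method used by Ye and Lim \cite{YL} for products of Toeplitz matrices, and we follow them in this. Two questions are left open. We do not determine the best additive constant for arbitrary matrices, and we do not prove that $n+1$ unitary factors, or even $n+O(1)$, give all of $U(n)$. The limits that we use for arbitrary matrices are not available in a compact group.

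Section \ref{sec2} treats generic matrices. In Section \ref{sec3} we construct the limiting factors and the elimination procedure adapted to them, and in Section \ref{sec4} we apply these to arbitrary matrices. Some small cases are described in Section \ref{sec5}.

\section{Generic matrices}\label{sec2}

\subsection{Definitions and notation}

Let $\bbk$ be $\bbr$ or $\bbc$, and let $n\geq 2$. Rows and columns are indexed by $0,\cdots,n-1$, read modulo $n$. We write $E_{p,q}$ for the matrix units, $1$ for the identity matrix, and $B[I,J]$ for the submatrix of $B$ with rows in $I$ and columns in $J$. Let
$$X\,=\,\sum_p E_{p,p+1}$$
be the cyclic shift. A {\it circulant} is a matrix $x=\sum_a x_aX^a$; its $(p,q)$ entry is $x_{q-p}$.

Let $T$ and $C$ be the groups of invertible diagonal and circulant matrices. Both are preserved by transposition and by conjugation by $X$. Over $\bbc$, they are exchanged by conjugation by the Fourier matrix
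$$F\,=\,n^{-1/2}(\omega^{pq})_{p,q}\, ,\qquad \omega=\exp(2\pi\sqrt{-1}/n)\, .$$

\begin{dfn}
The {\it length} $\ell(M)$ of an $n\times n$ matrix $M$ over $\bbk$ is the least number of matrices over $\bbk$, each diagonal or circulant, whose product is $M$.
\end{dfn}

Adjacent factors of the same kind can be merged, so a shortest product is alternating. Let $\gm$ be the space of matrices with zero diagonal, and $\gc\subset\gm$ the space of circulants with zero diagonal. For a set $I$ of indices, let $\gm_I\subset\gm$ be the space of matrices supported on the positions $(p,q)$ with $p\in I$, $q\notin I$. Let $\sigma_I(s)$ be the diagonal matrix with entries $s$ on $I$ and $1$ elsewhere. Conjugation by $\sigma_I(s)$ multiplies the entries in $\gm_I$ by $s$, multiplies those in the transposed positions by $s^{-1}$, and fixes the others.

\begin{lem}\label{lower}
The matrices of length at most $n$ lie in a proper algebraic subvariety.
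\end{lem}

\begin{proof}
For each of the finitely many patterns of $m\leq n$ factors, the product is a multilinear map on $m$ vector spaces of dimension $n$. Its image has dimension at most $m(n-1)+1<n^2$.
\end{proof}

\subsection{A linear problem}

Let $x^0=X+X^2+\cdots+X^{n-1}$. The differential at $(t,x^0)$ of the map
$$T\times\gc\longrightarrow\gm\, ,\qquad (t,x)\longmapsto txt^{-1}$$
has image $tWt^{-1}$, where $W\subset\gm$ is the space of matrices with entries
\begin{equation}\label{W}
w_{p,q}\,=\,\gamma_{q-p}+\tau_p-\tau_q\qquad (p\neq q)\, ,
\end{equation}
the numbers $\gamma_a$ and $\tau_p$ being arbitrary.

\begin{lem}\label{tworows}
Let $I=\{i,i+1\}$.
\begin{enumerate}
\item The $2n-2$ off-diagonal entries in the rows $i,i+1$ of an element of $W$ can be prescribed arbitrarily.
\item If the component of $w\in W$ in $\gm_I$ is zero, then
$$w_{l,l+1}=w_{i,i+1}\, ,\qquad w_{l+1,l}=w_{i+1,i}$$
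for all $l\not\equiv i\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $u_p=\tau_p-\tau_{p+1}$. The only constraint on these numbers is $\sum_p u_p=0$. For $a\neq 0$, formula \eqref{W} gives
\begin{equation}\label{difference}
w_{i,i+a}-w_{i+1,i+1+a}\,=\,u_i-u_{i+a}\, .
\end{equation}
The $n-1$ numbers on the right can be prescribed, with $u_i$ then determined by the constraint. Once this is done, the $\gamma_a$ can be chosen so as to prescribe row $i$. This proves (1).

For $a\not\equiv 0,\pm1$, both entries on the left of \eqref{difference} belong to $\gm_I$. Under the hypothesis of (2), we therefore have $u_l=u_i$ for $l\not\equiv i\pm1$. The statement follows, since $w_{l,l+1}=\gamma_1+u_l$ and $w_{l+1,l}=\gamma_{-1}-u_l$.
\end{proof}

Set $h=\lfloor n/2\rfloor$.

\begin{prop}\label{span}
There are $t_0,\cdots,t_h\in T$ such that
$$\gm\,=\,\sum_{j=0}^{h-1}t_jWt_j^{-1}\quad (n\ \text{even})\, ,\qquad
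\gm\,=\,\sum_{j=0}^{h-1}t_jWt_j^{-1}+t_h\gc\, t_h^{-1}\quad (n\ \text{odd})\, .$$
\end{prop}

\begin{proof}
For $j<h$, let $J_j=\{2j,2j+1\}$, and set
$$t_j\,=\,\sigma_{\{2j\}}(2)\,\sigma_{J_j}(s)\, .$$
Set $t_h=\sigma_{\{n-1\}}(s)$. We will exhibit finitely many elements of the sum in question which converge, as $s\to\infty$, to a spanning set of $\gm$. The proposition then holds for large $s$.

For $w\in W$, the matrix $s^{-1}\sigma_{J_j}(s)\,w\,\sigma_{J_j}(s)^{-1}$ tends to the component of $w$ in $\gm_{J_j}$. By Lemma \ref{tworows}(1), and as $T$ preserves $\gm_{J_j}$, we obtain all of $\gm_{J_j}$ as limits. When $n$ is odd, we obtain $\gm_{\{n-1\}}$ from $t_h\gc\, t_h^{-1}$ in the same way.

The quotient of $\gm$ by these subspaces has as coordinates the entries in the positions $(2l,2l+1)$ and $(2l+1,2l)$, for $0\leq l<h$. By Lemma \ref{tworows}(1), there are $w_j^+,w_j^-\in W$, with zero component in $\gm_{J_j}$, whose two entries for $l=j$ are $(1,0)$ and $(0,1)$ respectively. For $j,l<h$ one never has $2l\equiv 2j\pm1$: if $n$ is even this is clear, and if $n$ is odd then $|2l-2j|\leq n-3$. Lemma \ref{tworows}(2) then says that the two entries are $(1,0)$, respectively $(0,1)$, for every $l<h$.

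The matrices $t_jw_j^\pm t_j^{-1}$ converge as $s\to\infty$. The conjugation multiplies the entry $(2j,2j+1)$ by $2$ and the entry $(2j+1,2j)$ by $1/2$, and leaves the other coordinates of the quotient unchanged. If $\mathbf{J}$ is the $h\times h$ matrix with all entries equal to one, the coordinates of these $2h$ limits therefore form the matrix
$$\begin{pmatrix}\mathbf{J}+1&0\\0&\mathbf{J}-\frac12\end{pmatrix}\, .$$
The eigenvalues of $\mathbf{J}$ belong to $\{0,h\}$, so this matrix is invertible.
\end{proof}

\subsection{The product map}

Let $h'=h-1$ if $n$ is even, and $h'=h$ if $n$ is odd. For $t_j\in T$ and $x_j\in\gc$, consider
\begin{equation}\label{product}
\mu_\eps(t,x)\,=\,\Bigl(\,\prod_{j=0}^{h'}t_j(1+\eps x_j)t_j^{-1}\Bigr)\,t_h\, ,
\end{equation}
with the factors written from left to right. After merging adjacent diagonal matrices, this is an alternating product beginning with a diagonal matrix. It has $2h+1$ factors if $n$ is even, and $2h+2$ if $n$ is odd, as $t_h^{-1}t_h$ then cancels. In both cases the number is $n+1$.

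\begin{thm}\label{generic}
For either of the two alternating patterns of $n+1$ factors, the product map has surjective differential at a generic point. In particular, $\ell(M)=n+1$ for all $M$ in a non-empty Zariski open subset of $\GL(n,\bbc)$, and for all $M$ in a non-empty open subset of $\GL(n,\bbr)$.
\end{thm}

\begin{proof}
Let $\Psi_\eps$ be obtained from $\mu_\eps$ by dividing the off-diagonal entries by $\eps$. It is polynomial in $\eps$, and
$$\Psi_0(t,x)\,=\,t_h+\Bigl(\,\sum_{j=0}^{h'}t_jx_jt_j^{-1}\Bigr)t_h\, .$$
Take $x_j=x^0$ for all $j$, and take the $t_j$ of Proposition \ref{span}. At this point, the derivatives of $\Psi_0$ in the variables other than $t_h$ span $\gm$, and those in $t_h$ span the diagonal matrices modulo $\gm$. Hence $\Psi_0$ is a submersion there. So is $\Psi_\eps$ for small $\eps\neq0$, and so is $\mu_\eps$.

Surjectivity of the differential is a Zariski open condition, which gives the first statement for products beginning with a diagonal matrix. Over $\bbc$, the other pattern follows by conjugating by $F$. It then follows over $\bbr$, as the real points are Zariski dense.

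The image of a submersion is open, and the image of a dominant morphism of complex varieties contains a non-empty Zariski open set. Together with Lemma \ref{lower}, this gives the statements on lengths.
\end{proof}

\subsection{Relation to unitary matrices}

\begin{cor}\label{unitary}
The set of matrices $D_0FD_1F\cdots FD_m$, with the $D_j$ diagonal and unitary, has non-empty interior in $U(n)$ if and only if $m\geq n$.
\end{cor}

\begin{proof}
We have
$$D_0FD_1F\cdots FD_m\,=\,\Bigl(\,\prod_{j=0}^mF^jD_jF^{-j}\Bigr)F^m\, ,$$
and $F^jD_jF^{-j}$ ranges over $T\cap U(n)$ for even $j$, and over $C\cap U(n)$ for odd $j$. For $m<n$, the set has real dimension at most $n(n-1)+1<n^2$. For $m=n$, the compact tori are Zariski dense in $T$ and $C$, so Theorem \ref{generic} gives a unitary point at which the complex differential is surjective. This differential is the complexification of the differential of the map to $U(n)$, which is therefore surjective as well. The case $m>n$ follows.
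\end{proof}

\section{Limits of circulant factors, and elimination}\label{sec3}

\subsection{Limit families}

\begin{dfn}
Let $\Omega$ be a Zariski open subset of an affine space over $\bbk$. A regular map $\phi:\Omega\longrightarrow\GL(n,\bbk)$ is a {\it limit family} if there is a matrix $\phi(z,\eps)$, regular in $z\in\Omega$ and polynomial in $\eps$, such that $\phi(z,0)=\phi(z)$, and such that $\phi(z,\eps)$ is conjugate under $T$ to a circulant whenever $\eps\neq0$.
\end{dfn}

Near any point $(z,0)$, the matrices $\phi(z,\eps)$ are invertible, and so they lie in $TCT$ for $\eps\neq0$.

\begin{lem}\label{limits}
The following sets of matrices $1+N$, parametrized by the entries of $N$, are limit families:
\begin{enumerate}
\item those with $N\in\gm_{\{i\}}$;
\item those with $N\in\gm_{\{i,i+1\}}$, all $2(n-2)$ entries being non-zero;
\item those with $N=\sum_{p\in A}\nu_pE_{p,p+1}$ and all $\nu_p\neq0$, for a fixed subset $A$ of $\{0,\cdots,n-2\}$, and likewise their transposes.
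\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2) we can assume that $i=0$, conjugating by a power of $X$. For (1), take $x\in\gc$ with $x_q=N_{0,q}$, and conjugate $1+\eps x$ by $\sigma_{\{0\}}(\eps^{-1})$.

For (2), define $x\in\gc$ and $t=\diag(t_0,\cdots,t_{n-1})$ by $x_1=t_0=t_1=1$ and
\begin{equation}\label{recursion}
x_q\,=\,x_{q-1}\frac{N_{0,q}}{N_{1,q}}\, ,\qquad t_q\,=\,\frac{x_q}{N_{0,q}}\qquad(2\leq q\leq n-1)\, .
\end{equation}
For $q\geq2$, the entries $(0,q)$ and $(1,q)$ of $txt^{-1}$ are $x_q/t_q=N_{0,q}$ and $x_{q-1}/t_q=N_{1,q}$. The conjugate of $1+\eps x$ by $\sigma_{\{0,1\}}(\eps^{-1})\,t$ is then polynomial in $\eps$, with constant term $1+N$.

For (3), set $\nu_p=\eps$ for the indices $p\leq n-2$ not in $A$, and set
$$\nu_{n-1}\,=\,\eps^{|A|+1}\prod_{p\in A}\nu_p^{-1}\, .$$
The product of all the $\nu_p$ is $\eps^n$. For $\eps\neq0$ we can therefore solve $\eps t_p/t_{p+1}=\nu_p$ for all $p\in\bbz/n\bbz$, and then
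$$1+\sum_{p=0}^{n-1}\nu_pE_{p,p+1}\,=\,t(1+\eps X)t^{-1}\, .$$
The left hand side is polynomial in $\eps$, with constant term $1+N$. Transposing gives the last assertion.
\end{proof}

A product of limit families is at first only a limit of short products. The following lemma makes it exact. Let
$$\Pi_k\,=\,\begin{pmatrix}1&0\end{pmatrix}$$
be the $k\times n$ matrix which selects the first $k$ rows.

\begin{lem}\label{exact}
Let $\phi_1,\cdots,\phi_r$ be limit families. Consider the map
$$\Phi\,=\,\Pi_k\,d_0\,\phi_1(z_1)\,d_1\cdots\phi_r(z_r)\,d_r$$
in the variables $z_j$ and $d_j\in T$, with values in the $k\times n$ matrices. If $\Phi$ is a submersion at a point where it takes the value $B$, then $B=\Pi_kG$, where $G$ is a product of $2r+1$ invertible factors, alternately diagonal and circulant, the first being diagonal.
\end{lem}

\begin{proof}
Replace each $\phi_j(z_j)$ by $\phi_j(z_j,\eps)$. This gives a map $\Phi_\eps$, depending smoothly on $\eps$, with $\Phi_0=\Phi$. By the implicit function theorem, the equation $\Phi_\eps=B$ has a solution near the given point for all small $\eps$. For $\eps\neq0$, each $\phi_j(z_j,\eps)$ lies in $TCT$, and we merge adjacent diagonal matrices.
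\end{proof}

\subsection{Elimination by pairs of rows}\label{elimination}

Let $B$ be a $k\times n$ matrix, with $1\leq k\leq n$, and let $m=\lceil k/2\rceil$. Divide $\{0,\cdots,k-1\}$ into consecutive blocks
$$I_1=\{0,1\}\, ,\quad I_2=\{2,3\}\, ,\quad\cdots\, ,\quad I_m\, ,$$
the last of which has only one element if $k$ is odd. Set $P_j=I_1\cup\cdots\cup I_{j-1}$, and let $Q_j$ be its complement in $\{0,\cdots,n-1\}$. Suppose that
\begin{equation}\label{leading}
\det B[P_j,P_j]\,\neq\,0\qquad(2\leq j\leq m+1)\, .
\end{equation}
We define
\begin{align*}
Y_j&\,=\,B[I_j,P_j]\,B[P_j,P_j]^{-1}\, ,\\
S_j&\,=\,B[I_j,Q_j]-Y_j\,B[P_j,Q_j]\, ,\qquad\Delta_j\,=\,S_j[I_j,I_j]\, ;
\end{align*}
for $j=1$, this means $S_1=B[I_1,Q_1]$. The matrix $S_j$ is a Schur complement. Its minors are, up to sign, minors of $B$ divided by $\det B[P_j,P_j]$. In particular $\Delta_j$ is invertible.

Let $N_j\in\gm_{I_j}$ be given by
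\begin{align}
N_j[I_j,I_l]&\,=\,\Delta_j^{-1}\,Y_j[I_j,I_l]\,\Delta_l\qquad(l<j)\, ,\label{early}\\
N_j[I_j,Q_{j+1}]&\,=\,\Delta_j^{-1}\,S_j[I_j,Q_{j+1}]\, ,\label{late}
\end{align}
and set $R_j=1+N_j$. As $N_j^2=0$, we have $R_j^{-1}=1-N_j$.

\begin{lem}\label{gauss}
We have
$$B\,=\,\diag(\Delta_1,\cdots,\Delta_m)\,\Pi_k\,R_m\cdots R_1\, .$$
\end{lem}

\begin{proof}
Set $H=R_1^{-1}\cdots R_{j-1}^{-1}$ and $\Delta'=\diag(\Delta_1,\cdots,\Delta_{j-1})$. Assume by induction that the rows $P_j$ of $BH$ are $(\Delta',0)$, the columns being divided into $P_j$ and $Q_j$.

Subtracting $Y_j$ times the rows $P_j$ of $B$ from the rows $I_j$ of $B$ gives $(0,S_j)$. This is unchanged by right multiplication by $H$, since the rows $Q_j$ of $H$ are those of the identity. Hence the rows $I_j$ of $BH$ are $(Y_j\Delta',S_j)$.

By \eqref{early} and \eqref{late}, right multiplication by $1-N_j$ kills all entries of these rows outside the block $\Delta_j$. It does not change the rows $P_j$, which vanish in the columns $I_j$. This completes the induction, and the last step gives the formula.
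\end{proof}

\begin{dfn}
The matrix $B$ is {\it regular} if \eqref{leading} holds, and if all entries of the matrices $\Delta_j$, \eqref{early} and \eqref{late} are non-zero.
\end{dfn}

This is a Zariski open condition. If $B$ is replaced by $Bt$ with $t\in T$, then $Y_j$ is unchanged, the columns of $S_j$ and $\Delta_j$ are rescaled, and $N_j$ becomes $t^{-1}N_jt$. Each of the entries in the definition is thus multiplied by a non-zero number.

\subsection{General position}

We next show that three factors are enough to make any matrix of full rank regular. The statements in this subsection assert that certain polynomials or rational functions are not identically zero, so it suffices to prove them over $\bbc$.

\begin{lem}\label{minors}
Let $B$ be a $k\times n$ matrix of rank $k$.
\begin{enumerate}
\item For generic $c'\in C$ and all $r\leq k$, every $r\times r$ minor in the first $r$ columns of $Bc'$ is non-zero.
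\item For generic $(c',d,c)\in C\times T\times C$, every minor of $Bc'dc$ is non-zero.
\end{enumerate}
\end{lem}

\begin{proof}
As the parameter spaces are irreducible, we may treat one minor at a time. Let $I$ be a set of $r$ rows, and let $K=\{0,\cdots,r-1\}$. Write $c'=F^{-1}\diag(\gamma_0,\cdots,\gamma_{n-1})F$. The Cauchy--Binet formula gives
$$\det(Bc')[I,K]\,=\,\sum_{|L|=r}\det(BF^{-1})[I,L]\,\cdot\,\det F[L,K]\,\cdot\prod_{p\in L}\gamma_p\, .$$
Each $\det F[L,K]$ is a non-zero multiple of a Vandermonde determinant in distinct roots of unity. Some $\det(BF^{-1})[I,L]$ is non-zero, because the rows of $B$ are independent. The monomials in the $\gamma_p$ are distinct, and (1) follows.

For (2), let $J$ be a set of $r$ columns, and $d=\diag(d_0,\cdots,d_{n-1})$. The coefficient of $\prod_{p\in K}d_p$ in $\det(Bc'dc)[I,J]$ is
$$\det(Bc')[I,K]\,\cdot\,\det c[K,J]\, .$$
The first factor is generically non-zero by (1). So is the second, by (1) applied to the identity matrix, followed by transposition.
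\end{proof}

\begin{prop}\label{regular}
If $B$ has rank $k$, then $Bc'dc$ is regular for generic $(c',d,c)\in C\times T\times C$.
\end{prop}

\begin{proof}
The entries of $\Delta_j$ are, up to sign, ratios of minors of the matrix being eliminated. By Cramer's rule, so are the entries of \eqref{late}. Lemma \ref{minors}(2) takes care of these, and of \eqref{leading}.

There remain the entries of \eqref{early}. Fix $l<j$, $i\in I_j$ and $q\in I_l$, and let $f$ be the $(i,q)$ entry of $N_j$, viewed as a regular function on the set of matrices satisfying \eqref{leading}. Suppose that $f(Bc'dc)$ vanishes identically. Right multiplication by $T$ only rescales $f$, so $f(Bc'y)=0$ for all $c'\in C$ and $y\in TCT$ for which it is defined.

Choose $c'$ as in Lemma \ref{minors}(1), and apply the construction of Section \ref{elimination} to $B'=Bc'$. By Cramer's rule, the minors of $Y_j$ are, up to sign, ratios of maximal minors in the columns $P_j$ of $B'$, and so are non-zero. The block
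$$Z\,=\,\Delta_j^{-1}\,Y_j[I_j,I_l]\,\Delta_l$$
therefore has rank $|I_j|$. In particular its row $i$ is not zero.

Since $l<m$, we have $I_l=\{p,q\}$ for some $p$. Set $y=1+\beta E_{p,q}$, with $\beta\neq0$. Replacing $B'$ by $B'y$ preserves the minors in \eqref{leading}, as well as $Y_j$ and $\Delta_j$, and multiplies $\Delta_l$ on the right by $y[I_l,I_l]$. Thus
$$f(B'y)\,=\,Z_{i,q}+\beta Z_{i,p}\, .$$
By Lemma \ref{limits}(3), the matrix $y$ is a limit of elements of $TCT$, so this vanishes for every $\beta\neq0$. Row $i$ of $Z$ is then zero, which is a contradiction.
\end{proof}

\section{Arbitrary matrices}\label{sec4}

We first show that one can prescribe rows at the rate of one factor per row.

\begin{prop}\label{rows}
Let $1\leq k\leq n$. Any $k$ linearly independent vectors in $\bbk^n$ occur, in any $k$ given consecutive positions, as rows of a product of at most $k+9$ invertible diagonal and circulant matrices over $\bbk$, the first of which is diagonal.
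\end{prop}

\begin{proof}
Conjugation by a power of $X$ preserves $T$ and $C$, and shifts the rows and columns cyclically. We may thus assume that the positions are the first $k$. Let $B$ be the matrix whose rows are the given vectors.

Suppose first that $B$ is regular. An invertible $2\times2$ matrix with non-zero entries factors as
$$\begin{pmatrix}a&b\\c&e\end{pmatrix}\,=\,\begin{pmatrix}1&0\\c/a&1\end{pmatrix}\begin{pmatrix}a&0\\0&e-bc/a\end{pmatrix}\begin{pmatrix}1&b/a\\0&1\end{pmatrix}\, .$$
We do this for all the $2\times 2$ blocks $\Delta_j$ at once, and extend the resulting $k\times k$ matrices by the identity. Lemma \ref{gauss} becomes
\begin{equation}\label{final}
B\,=\,\Pi_k\,L\,d\,U\,R_m\cdots R_1\, .
\end{equation}
Here $d\in T$, the matrices $L$ and $U$ belong to the families in Lemma \ref{limits}(3), and each $R_j$ belongs to one of the families in Lemma \ref{limits}(1) or (2).

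The factors in \eqref{final} are smooth functions of $B$ on the open set of regular matrices. They provide a smooth right inverse to the map $\Phi$ of Lemma \ref{exact} formed from these $m+2$ limit families. Hence $\Phi$ is a submersion at the point \eqref{final}. By Lemma \ref{exact}, we have $B=\Pi_kG$, where $G$ is a product of
$$2(m+2)+1\,\leq\,k+6$$
invertible factors, the first being diagonal.

For arbitrary $B$ of rank $k$, Proposition \ref{regular} gives $c',c\in C$ and $t\in T$, defined over $\bbk$, for which $Bc'tc$ is regular. If $Bc'tc=\Pi_kG$ as above, then $B=\Pi_kGc^{-1}t^{-1}(c')^{-1}$, and this uses three more factors.
\end{proof}

A singular matrix is now handled by prescribing its left kernel on one side and its rows on the other. This gives:

\begin{thm}\label{all}
Let $\bbk$ be $\bbr$ or $\bbc$. Every invertible $n\times n$ matrix over $\bbk$ is a product of at most $n+9$ diagonal and circulant matrices over $\bbk$. Every $n\times n$ matrix over $\bbk$ is a product of at most $n+17$ of them. Consequently
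$$n+1\,\leq\,\max_M\,\ell(M)\,\leq\,n+17\, .$$
\end{thm}

\begin{proof}
The invertible case is Proposition \ref{rows} with $k=n$, and the zero matrix is diagonal. Let $M$ have rank $k$, with $0<k<n$.

By Proposition \ref{rows}, there is a product $G_1$ of at most $n-k+9$ invertible factors whose first $n-k$ rows are a basis of the left kernel of $M$. The first $n-k$ rows of $G_1M$ are zero, and so its last $k$ rows are independent. By the same proposition, there is a product $G_2$ of at most $k+9$ factors having these as its last $k$ rows. If $D$ is the diagonal projection onto the last $k$ coordinates, then
$$M\,=\,G_1^{-1}\,D\,G_2\, .$$
The product $G_1^{-1}$ ends with a diagonal matrix, and $G_2$ begins with one. These two merge with $D$ into a single factor, which leaves at most
$$(n-k+9)+(k+9)-1\,=\,n+17$$
factors. The lower bound is Lemma \ref{lower}.
\end{proof}

\section{Examples}\label{sec5}

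\subsection{Complex matrices of order two}

Here $n+1=3$, and three factors do not suffice for every invertible matrix. In an element of $TCT$, the two off-diagonal entries are both zero or both non-zero. Thus
$$M\,=\,\begin{pmatrix}1&1\\0&2\end{pmatrix}$$
is not in $TCT$. The vector $(1,1)$ is an eigenvector of $M$, and $M$ is not a circulant. So $F^{-1}MF$ is also triangular without being diagonal, and $M$ is not in $CTC$. It follows that $\ell(M)\geq4$. In particular, the constant $9$ in Theorem \ref{all} cannot be lowered below $2$.

\subsection{Real matrices of order two}

Over $\bbr$, the open set of Theorem \ref{generic} need not be dense. The product of the four entries of a real element of $TCT$ is a square. For the rotation by $\pi/4$, this product is negative. The matrix $F$ is real and orthogonal for $n=2$, and conjugates this rotation into its inverse, for which the product is again negative. Every real matrix near this rotation therefore has real length at least four, although the generic one has complex length three.

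\subsection{A limit in order four}

For $n=4$, the matrix used in Lemma \ref{limits}(2) is
$$\begin{pmatrix}
1&\eps&x_2/t_2&x_3/t_3\\
\eps x_3&1&1/t_2&x_2/t_3\\
\eps^2t_2x_2&\eps^2t_2x_3&1&\eps t_2/t_3\\
\eps^2t_3&\eps^2t_3x_2&\eps x_3t_3/t_2&1
\end{pmatrix}\, .$$
For $\eps\neq0$, it is a diagonal conjugate of the circulant with first row $(1,\eps,\eps x_2,\eps x_3)$. At $\eps=0$ the only off-diagonal entries left are those of the upper right block. By \eqref{recursion}, these can be any four non-zero numbers. Two of the four parameters come from the circulant factor, and two from the diagonal one.

\end{document}
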